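# A short proof of the n/3 bound for the frustration index of signed subcubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Wang proved that every 2-edge-connected simple signed subcubic graph on $n$ vertices has frustration index at most $n/3$, with exactly five exceptions. We prove this by one short induction, which also produces the five exceptions and their signatures. We then deduce their bound $(3n+2)/8$ for connected graphs, with its equality case, by adding two inequalities on each block.

## 1. Introduction

All graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A graph is *subcubic* if its maximum degree is at most 3.

A *signed graph* is a graph $G$ with a signature $\sigma:E(G)\to\{\pm1\}$. A *state* is a map $s:V(G)\to\{\pm1\}$. It *frustrates* the edge $uv$ if $s(u)\sigma(uv)s(v)=-1$. The *frustration index* $F(G)$ is the least number of edges frustrated by a state, and a state attaining this minimum is *optimal*.

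*Switching* by $s$ replaces each sign $\sigma(uv)$ by $s(u)\sigma(uv)s(v)$. Thus $F(G)$ is the least number of negative edges obtainable by switching. We identify signed graphs that are isomorphic after switching. The sign of a path or cycle is the product of the signs of its edges. To *subdivide* an edge is to replace it by a path of the same sign.

### The exceptional graphs

A *diamond* is $K_4$ minus an edge. Its *middle edge* is the common edge of its two triangles. The following five signed graphs are called *exceptional*. They are the graphs $\widehat\Gamma_1,\dots,\widehat\Gamma_5$ of [1].

- **$\Gamma_1$** is $K_4$ on $\{1,2,3,4\}$, with negative edges $12$ and $34$. Its triangles are negative and its 4-cycles are positive.
- **$\Gamma_2$** is $\Gamma_1$ with one edge subdivided once.
- **$\Gamma_3$** is the cubic graph formed from two disjoint diamonds and two edges joining them. The negative edges are the two middle edges and one joining edge.
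- **$\Gamma_4$** is obtained from $K_4$ by replacing the edges $12,13$ by paths $1xy2,\ 1z3$ and joining a new vertex $v$ to $x,y,z$. The negative edges are $xy,\ 1z,\ 23$. Its faces are $vxy,\ 234,\ vx1z,\ 1z34,\ vy23z,\ 1xy24$.
- **$\Gamma_5$** is the cube, obtained from $K_4$ by replacing the edges $12,23,31$ by paths $1x2,\ 2y3,\ 3z1$ and joining a new vertex $v$ to $x,y,z$. The negative edges are $x2,\ y3,\ z1$.

Each is planar, with exactly one negative edge on each face. Every state frustrates an edge of every negative cycle, and each edge lies on two faces. So $F$ is half the number of faces, namely $2,2,3,3,3$. The orders are $4,5,8,8,8$.

### The theorems

**Theorem 1** (Chen, Li and Wang [1]). *Every 2-edge-connected signed subcubic graph $G$ other than $\Gamma_1,\dots,\Gamma_5$ satisfies $F(G)\le |G|/3$. Equality holds for infinitely many such graphs, including infinitely many cubic ones.*

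In particular, a 2-edge-connected signed cubic graph with at least 10 vertices and $m$ edges has $F\le 2m/9$, and this is tight.

As in [1], a *block* is a component of the graph that remains when all bridges are deleted. A block may be a single vertex, which we regard as 2-edge-connected.

**Theorem 2** (Chen, Li and Wang [1]). *Every connected signed subcubic graph $G\ne\Gamma_1$ satisfies $F(G)\le(3|G|+2)/8$. Equality holds if and only if every block is either $\Gamma_2$ incident with one bridge, or a negative triangle incident with three bridges.*

### Previous work and what is new

Sivaraman [4] proved $F(G)\le 3|G|/8$ for triangle-free cubic graphs. Dross, Montassier and Pinlou [2] showed that a 2-connected subcubic graph can be made acyclic by deleting at most $(|G|+2)/3$ vertices. By Lemma 3(a) below, this gives $F(G)\le(|G|+2)/3$.

To my knowledge, the only previous proofs of Theorems 1 and 2 are those in [1]. The proof of Theorem 1 there consists of:

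- a separate analysis of graphs on at most nine vertices, using the census of cubic graphs on eight vertices;
- eight lemmas on reducible configurations, supported by results from two papers on critically frustrated signed graphs;
- a double count on an optimal signature.

Theorem 2 is then obtained by several further minimal-counterexample arguments.

**The contribution of this paper is a simpler proof of both theorems at full strength.** The proof of Theorem 1 handles a vertex of degree 2, then a 2-edge-cut, and otherwise deletes one vertex and suppresses two of its neighbours. It uses no census, no criticality theory and no double count. Theorem 2 needs no further induction. No result of [1] is used.

The idea of deleting one vertex and suppressing two others comes from work on feedback vertex sets. It is used in [2], and its inverse is the operation $\circ$ of Kelly and Liu [3], who also sum error terms over blocks. We borrow these ideas but use none of the results of those papers.

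## 2. Preliminaries

We use two textbook facts.

First, any spanning forest can be made positive by switching. Hence the signs of the cycles determine the signature up to switching [5], and $F=0$ exactly when no cycle is negative. In a 2-connected plane graph the signs of the faces already determine the signature up to switching, because the faces generate the cycle space.

Second, a 2-edge-connected subcubic graph has no cut vertex, and a 3-edge-connected cubic graph is 3-connected.

Let $v$ be a vertex of degree 2 whose neighbours $x,y$ are nonadjacent. To *suppress* $v$ is to replace the path $xvy$ by an edge $xy$ of the same sign. This preserves simplicity and 2-edge-connectivity.

**Lemma 3.** *Let $G$ be a signed graph.*

*(a) $F(G)\le F(G-v)+\lfloor \deg(v)/2\rfloor$ for every vertex $v$.*

*(b) Suppressing a vertex does not change $F$.*

*(c) $F(G)$ is the sum of the frustration indices of the blocks of $G$.*

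*Proof.* (a) Extend an optimal state of $G-v$ by the better of the two values at $v$.

(b) Fix $s(x)$ and $s(y)$. The better value of $s(v)$ frustrates one edge of $xvy$ if the new edge $xy$ is frustrated, and none otherwise.

(c) Take an optimal state on each block. If a bridge is frustrated, negate the state on one side of it. This affects no other edge, so all bridges can be made unfrustrated. The reverse inequality is clear. ∎

## 3. Proof of Theorem 1

Define the *excess* of $G$ by
$$\varepsilon(G)=3F(G)-|G|.$$
Then $\varepsilon(\Gamma_1)=2$, and the other four exceptional graphs have excess 1. We show by induction on $n=|G|$ that every 2-edge-connected signed subcubic graph $G$ with $\varepsilon(G)\ge1$ is exceptional.

Let $G$ be such a graph. It contains a cycle, so all its degrees are 2 or 3. We first note that
$$\varepsilon(H)\le 0\quad\text{for every subgraph $H$ of $G$ with } |H|<n. \tag{1}$$
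Indeed, let $K$ be a block of $H$. At least two edges of $G$ leave $V(K)$, whereas the degrees of an exceptional graph leave room for at most one. So $K$ is not exceptional, and $\varepsilon(K)\le0$ by induction. Summing over the blocks gives (1), by Lemma 3(c).

### Step 1. If $G$ has a vertex of degree 2, then $G=\Gamma_2$.

Let $v$ have degree 2, with neighbours $x,y$. Suppose that $xy$ is an edge, and delete $x,v,y$ in this order. Their degrees at the time of deletion are at most $3,1,1$. By Lemma 3(a), $F$ drops by at most 1 in total. Hence $\varepsilon(G-\{x,v,y\})\ge\varepsilon(G)\ge1$, contrary to (1).

So we may suppress $v$. The resulting graph has excess $\varepsilon(G)+1\ge2$. By induction it is $\Gamma_1$, and so $G=\Gamma_2$.

From now on $G$ is cubic.

### Step 2. If $G$ has a 2-edge-cut, then $G=\Gamma_3$.

Let the cut be $\{a_1b_1,a_2b_2\}$, and let $A\ni a_1,a_2$ and $B\ni b_1,b_2$ be the subgraphs induced by its sides. We have $a_1\ne a_2$, since otherwise the third edge at $a_1$ would be a bridge. Likewise $b_1\ne b_2$.

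By (1), $F(A)+F(B)\le n/3<F(G)$. So any optimal state of $A$, combined with any optimal state of $B$, frustrates an edge of the cut. It frustrates *exactly one*, because if it frustrated both we could negate the state on $B$ and frustrate neither. This has two consequences:

- $F(G)=F(A)+F(B)+1$, that is, $\varepsilon(G)=\varepsilon(A)+\varepsilon(B)+3$.
- The product $s(a_1)s(a_2)$ has the same value $\alpha$ for all optimal states $s$ of $A$, as we see by fixing one optimal state of $B$.

Form $A^+$ from $A$ by adding a new vertex $w$ and a path $a_1wa_2$ of sign $-\alpha$. Every state of $A^+$ either is not optimal on $A$ or frustrates an edge of this path. Thus $F(A^+)\ge F(A)+1$, and so $\varepsilon(A^+)\ge\varepsilon(A)+2$. Define $B^+$ in the same way. Then
$$\varepsilon(A^+)+\varepsilon(B^+)\ \ge\ \varepsilon(A)+\varepsilon(B)+4\ =\ \varepsilon(G)+1\ \ge\ 2 .$$

The underlying graphs of $A^+$ and $B^+$ arise from $G$ by shrinking one side of the cut to a vertex. So they are 2-edge-connected and smaller than $G$. Each has a vertex of degree 2, so by induction each either is $\Gamma_2$, of excess 1, or has excess at most 0. Therefore both are $\Gamma_2$.

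It follows that $A$ and $B$ are diamonds whose triangles are negative. Switch so that the middle edge is the only negative edge of each diamond. The constant state $+1$ is then optimal on both $A$ and $B$, so exactly one edge of the cut is negative. Hence $G=\Gamma_3$.

From now on $G$ is cubic and 3-connected.

### Step 3. Either $G=\Gamma_1$, or $n=8$ and $G-v$ is a subdivision of $\Gamma_1$ for some $v$.

If $n=4$, then $F(G)\ge2$. By Lemma 3(a) every triangle $G-v$ is negative, so $G=\Gamma_1$. If $n=6$, then Lemma 3(a) and (1) give $F(G)\le1+\lfloor5/3\rfloor=2$, contrary to $\varepsilon(G)\ge1$.

Let $n\ge8$. We find a vertex $v$ such that two of its neighbours can be suppressed, one after the other, in $G-v$.

- *Suppose $G$ has a triangle $vxy$.* Let $v',x',y'$ be the respective neighbours outside the triangle. They are distinct, by 3-connectivity. They are not pairwise adjacent, since otherwise $n=6$. By symmetry we may assume that $x'y'$ is not an edge. In $G-v$, suppress $x$ and $y$, which replaces the path $x'xyy'$ by the edge $x'y'$.
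- *Suppose $G$ has no triangle.* Take any vertex $v$. For each neighbour $u$ of $v$, the pair $N(u)\setminus\{v\}$ is nonadjacent and disjoint from $N(v)$. These three pairs are not all equal, since otherwise $G$ is $K_{3,3}$. In $G-v$, suppress two neighbours of $v$ whose pairs differ.

Since $G-v$ is 2-connected, the resulting graph $G'$ is 2-edge-connected. It has $n-3$ vertices, and $F(G')\ge F(G)-1$ by Lemma 3. So $\varepsilon(G')\ge\varepsilon(G)\ge1$, and $G'$ is exceptional by induction. Its order is odd, so $G'=\Gamma_2$. Thus $n=8$ and $G-v$ is a subdivision of $\Gamma_1$.

### Step 4. In the remaining case, $G=\Gamma_4$ or $G=\Gamma_5$.

Now $G$ has 8 vertices and 12 edges, and $F(G)\ge3$. We claim that
$$\text{every cycle of $G$ that avoids two nonadjacent vertices $p,q$ is negative.} \tag{2}$$
Indeed, $G-p-q$ is connected and has six vertices and six edges, so it has exactly one cycle. That cycle is negative, because $F(G-p-q)\ge1$ by Lemma 3(a). Since $G$ contains no $K_4$, statement (2) applies to every cycle of length at most 4.

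The three subdividing vertices of $G-v$ are the neighbours of $v$. Let $S$ be the set of edges of $\Gamma_1$ on which they lie.

- *$S$ is not a single edge.* Otherwise the two ends of that edge would separate $G$.
- *$S$ does not contain two disjoint edges.* Otherwise choose subdividing vertices $p,q$, one on each. The other four edges of $\Gamma_1$ give a positive cycle of $G$ avoiding $p$ and $q$, contrary to (2).
- *$S$ does not consist of the three edges at a vertex $u$.* Otherwise $u$ and $v$ have three common neighbours, forming a $K_{2,3}$. Its three 4-cycles cover each of its edges twice, so they cannot all be negative, contrary to (2).

So $S$ is a path with two edges or a triangle. Accordingly, $G$ has the underlying graph of $\Gamma_4$ or of $\Gamma_5$.

All faces of these graphs have length at most 4, except the faces $vy23z$ and $1xy24$ of $\Gamma_4$. These two avoid the nonadjacent pairs $\{x,4\}$ and $\{v,3\}$ respectively. By (2), every face of $G$ is negative. Hence $G=\Gamma_4$ or $G=\Gamma_5$, which completes the induction.

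### Sharpness

We use the construction of [1]. Take $k\ge2$ disjoint signed graphs $H_1,\dots,H_k$, each either a negative triangle or $\Gamma_1$ with two edges subdivided once. Then $F(H_i)=|H_i|/3$. Choose distinct vertices $x_i,y_i$ of degree 2 in $H_i$, and add positive edges $y_ix_{i+1}$, with indices modulo $k$.

The resulting graph $G$ is 2-edge-connected and subcubic, and $F(G)\ge\sum_iF(H_i)=|G|/3$. Its order is divisible by 3, so it is not exceptional, and equality holds. If every $H_i$ is of the second kind, then $G$ is cubic. ∎

## 4. Proof of Theorem 2

If $G$ has no bridge, then $8F(G)<3|G|+2$, by Theorem 1 and the values of $F(\Gamma_2),\dots,F(\Gamma_5)$. So assume that $G$ has a bridge.

For a block $H$, let $d(H)\ge1$ be the number of bridges incident with it. Contracting the blocks gives a tree, so $\sum_H(2-d(H))=2$. By Lemma 3(c), it suffices to prove
$$8F(H)\le 3|H|+2-d(H) \tag{3}$$
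for every block $H$, with equality exactly for the two kinds of block in the statement.

If $H$ is a single vertex, then (3) is strict, since $d(H)\le3$. If $H$ is exceptional, then $H=\Gamma_2$ and $d(H)=1$, and (3) is an equality.

Otherwise let $\beta=|E(H)|-|H|+1$ be the cycle rank of $H$. Making a spanning tree positive shows that $F(H)\le\beta$. Counting degrees gives $2|E(H)|+d(H)\le3|H|$. Hence
$$2F(H)\le2\beta\le |H|+2-d(H).$$
Theorem 1 gives $6F(H)\le2|H|$. The sum of these two inequalities is (3).

Suppose that equality holds. Then $F(H)=\beta$ and $3F(H)=|H|$. If a vertex $v$ had degree 3 in $H$, then $H-v$ would be connected with cycle rank $\beta-2$. Lemma 3(a) would then give $F(H)\le\beta-1$, a contradiction. So $H$ is a cycle, and therefore $F(H)=1$, $|H|=3$ and $d(H)=3$. Conversely, a negative triangle incident with three bridges gives equality in (3). ∎
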